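\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\calm}{\mathcal{M}}
\newcommand{\aaa}{\mathbf{a}}
\newcommand{\bbb}{\mathbf{b}}

\begin{document}

\title[Maximal $d$-rigid modules and tilting completion]{Maximal $d$-rigid modules over a gentle algebra and applications to tilting completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every gentle algebra and every $2\leqslant d\leqslant\infty$, we classify the maximal $d$-rigid modules by listing the tiles into which their arcs cut the associated surface. The faithful ones are given by $(2d+1)$-partial triangulations. For $d=2$ all of them are faithful, which recovers Chang's theorem on $5$-partial triangulations, while for $d\geqslant3$ an explicit family of non-polygonal tiles appears. We obtain a rank formula, the exact maximum of the rank for each algebra, and an optimal lower bound.

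Taking $d=\infty$, we prove that every faithful pre-tilting module over a gentle algebra can be completed to a tilting module. We also determine the gentle algebras over which all pre-tilting modules can be completed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}

Let $2\leqslant d\leqslant\infty$. A module $M$ is \emph{$d$-rigid} if $\Ext^i(M,M)=0$ for $0<i<d$. It is \emph{maximal $d$-rigid} if, in addition, $M\oplus X$ is $d$-rigid only for $X\in\add M$. At the two ends of this range are the rigid modules and the self-orthogonal modules, and the $d$-cluster tilting modules of \cite{I07} lie in between. This paper classifies the maximal $d$-rigid modules over gentle algebras for all $d$.

A gentle algebra $A$ of rank $n$ is encoded by a dissected surface \cite{BC21,OPS18,PPP19}. We use the version of \cite{C25a}, where string modules are zigzag arcs and extensions of all degrees are weighted intersections. Triangulations of the surface describe the maximal almost rigid modules \cite{BCGS24}. The work closest to ours is that of Chang \cite[Theorems 0.1 and 0.2]{C25b}, who settled the case $d=2$. He showed that maximal rigid modules correspond to classes of admissible $5$-partial triangulations, and that their rank is $n$ plus the number of internal $4$-gons and $5$-gons.

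For finite $d\geqslant3$, particular modules have been described, namely the $d$-cluster tilting modules \cite{HJS22} and the $\tau_d$-closure of the injectives \cite{C25b}. For $d=\infty$, the examples in \cite{RS89,C24} show that a maximal module can have rank less than $n$, so polygons cannot give the whole answer.

Call the pieces into which an arc system cuts the surface its \emph{tiles}. A tile is \emph{internal} if it is bounded by arcs only. Each of its angles and punctures has a non-negative weight. Our first main result is the complete list of tiles.

\begin{theorem}[Theorem \ref{thm:main}, Corollary \ref{cor:faithful}]
Let $A$ be a gentle algebra and $2\leqslant d\leqslant\infty$. The basic maximal $d$-rigid modules are in bijection with the arc systems in which every tile is one of the following:
\begin{enumerate}
\item[\rm(T1)] an internal $r$-gon with $d+2\leqslant r\leqslant 2d+1$, all of whose angles but one have weight zero;
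\item[\rm(T2)] a once-punctured internal $r$-gon with $r<d$, all of whose angles have weight zero;
\item[\rm(T3)] a layered tile, all of whose angles and punctures have weight less than $d$.
\end{enumerate}
Such a module is faithful if and only if its arcs form a $(2d+1)$-partial triangulation. This always holds if $d=2$ or if $A$ is representation-finite.
\end{theorem}

Layered tiles are given explicitly in Definition \ref{def:layered}. For $d=2$ the tiles (T3) are external polygons as in \cite{C25b}. Already for $d=3$ they can have positive genus and arbitrarily many boundary components or punctures. The bound $2d+1$ is optimal.

Our second main result concerns the rank $|M|$, the number of non-isomorphic indecomposable summands of $M$. In it, $\omega(p)$ runs through the lengths of the maximal paths and the primitive cycles with full relations in $A$.

\begin{theorem}[Theorems \ref{thm:rank}, \ref{thm:upper} and \ref{thm:lower}]
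Let $M$ be a maximal $d$-rigid module over a gentle algebra $A$ of rank $n$.
\begin{enumerate}[\rm(1)]
\item We have $|M|=n+f+z_0-z_1$, where $f$ counts the tiles {\rm(T1)}, and $z_0$ and $z_1$ count the vertices and the arrows which annihilate $M$.
\item The largest rank of a $d$-rigid $A$-module is exactly $n+\sum_p\lfloor\omega(p)/d\rfloor$.
\item If $d$ and the global dimension of $A$ are finite, then
\[|M|\geqslant \frac{n}{4\lfloor (d-1)/2\rfloor+1}.\]
Equality occurs for every such $d$ and every value of $|M|$.
\end{enumerate}
\end{theorem}

For $d=2$, parts (1) and (3) are the rank formula and the bound $|M|\geqslant n$ of \cite{C25b}, and part (2) supplies the sharp upper bound. For $d\geqslant3$ the hypothesis on the global dimension cannot be dropped. For representation-finite $A$ we find all the ranks that occur (Corollary \ref{cor:interval}).

Finally we turn to tilting completion. A pre-tilting module can be completed if its projective dimension is at most one \cite{Bo81} or if the algebra is representation-finite \cite{RS89}. Over a gentle algebra, completion is possible in ranks $n$ and $n-1$ and can fail in every smaller rank \cite{C24}. Over general algebras it can fail even for a faithful module of rank $n$ \cite{CT26}. We show that in the gentle case the failure comes from exactly two configurations in the quiver, which we call traps and ladders (Definition \ref{def:trap}).

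\begin{theorem}[Theorems \ref{thm:complete} and \ref{thm:criterion}]
Let $A$ be a gentle algebra.
\begin{enumerate}[\rm(1)]
\item A pre-tilting module annihilated by at most one arrow is a summand of a tilting module. In particular, this holds for every faithful pre-tilting module.
\item All pre-tilting $A$-modules are summands of tilting modules if and only if $A$ has neither a trap nor a ladder.
\end{enumerate}
\end{theorem}

The reduction to tiles uses the cutting construction of \cite{C24}, as in \cite{C25b}. For $d\geqslant3$ one cannot reduce further to disks. Instead we test a tile against a few short strings, and a counting argument then determines its structure.

\section{Preliminaries}

Throughout, $A=\Bbbk Q/I$ is a connected finite-dimensional gentle algebra over an algebraically closed field, $n=|Q_0|$, and modules are finite-dimensional. We fix $2\leqslant d\leqslant\infty$ and read $\omega/\infty$ as $0$.

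\subsection{Marked surfaces and slots}

Let $(\cals,\calm,\Delta^*)$ be the coordinated-marked surface of $A$, as in \cite[Section 1]{C25b}. The boundary of $\cals$ carries alternating $\circ$-points and $\bullet$-points, and the punctures are $\circ$-points. The $n$ arcs of $\Delta^*$ join $\bullet$-points and cut $\cals$ into polygons with one $\circ$-point each. These arcs are the vertices of $Q$, and the corners between consecutive arcs of a polygon are the arrows. Two consecutive corners of a polygon form a relation. There are no punctures if and only if $A$ has finite global dimension.

A \emph{slot} is one of the two sides of an arc of $\Delta^*$. Let $H$ be the set of the $2n$ slots, and let $\bar h$ be the side opposite to $h$. Each slot $h$ faces one polygon. We write $\phi(h)$ for the next slot of this polygon in clockwise order, which is undefined if $h$ is followed by the boundary. The arrows of $Q$ are then the pairs $(h,\phi(h))$.

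Under $\phi$, the set $H$ splits into \emph{chains}, one for each $\circ$-point on the boundary, and \emph{cycles}, one for each puncture. The \emph{weight} $\omega(p)$ of a $\circ$-point $p$, or of its chain or cycle, is the number of arrows in its polygon.

Put $h^+=\phi(\bar h)$. The map $h\mapsto h^+$ turns around a $\bullet$-point. It therefore splits $H$ into non-empty linearly ordered \emph{fans}
\[H_x=\{s_x<s_x^+<\dots<t_x\},\]
one for each $\bullet$-point $x$. The fans with at least two slots are the maximal non-zero paths of positive length in $A$. We regard $\Delta^*$ as a connected graph with half-edges $H$, in which $\{h,\bar h\}$ joins $x$ and $y$ when $h\in H_x$ and $\bar h\in H_y$. Conversely, a graph with a linear order on the half-edges at each vertex defines a gentle algebra.

Every chain runs from some $s_x$ to some $\bar t_y$, and we say that it \emph{starts at $x$} and \emph{ends at $y$}. So chains and fans are equal in number. We denote this number by $m$.

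\subsection{Zigzag arcs and extensions}

A \emph{zigzag arc} begins and ends with a \emph{radial segment}, which joins a $\circ$-point to a slot of its polygon. In between it consists of \emph{corner segments}, each of which cuts off one corner of a polygon. We say that the arc \emph{uses} the corresponding arrows.

We record the arc as a sequence $(h_0,\dots,h_r)$, where the $i$-th crossing with $\Delta^*$ goes from the side $h_i$ to the side $\bar h_i$. Each step is marked as one of
\[
\text{\emph{forward}: } h_{i+1}=\phi(\bar h_i)=h_i^+,\qquad
\text{\emph{backward}: } h_{i+1}=\phi^{-1}(\bar h_i).
\]
In a backward step, $\bar h_{i+1}$ is the predecessor of $\bar h_i$ in its fan. Every such sequence defines a zigzag arc. Its \emph{ends} are the slots $h_0$ and $\bar h_r$, and the inverse sequence $(\bar h_r,\dots,\bar h_0)$ defines the same arc. If $h$ forms a chain of weight zero, then $h$ can occur only as the first term, and $\bar h$ only as the last.

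For $g\leqslant h$ in one fan, put $[g,h]=(g,g^+,\dots,h)$. We concatenate two sequences when the last term of the first is the first term of the second. The arc $\gamma_x=[s_x,t_x]$ runs parallel to the boundary past $x$ and has ends $s_x,\bar t_x$.

\begin{lemma}\label{lem:closed}
Suppose that $V\subseteq H$ meets each fan in a final segment and that $\bar V$ meets each fan in an initial segment. Then a zigzag arc with no end in $V\cup\bar V$ has no term in $V\cup\bar V$.
\end{lemma}
\begin{proof}
A step which starts in $V$ ends in $V$. So a term in $V$ forces $\bar h_r\in\bar V$. For a term in $\bar V$, invert the arc.
\end{proof}

Zigzag arcs $\alpha$ correspond bijectively to string modules $M_\alpha$ \cite{BC21,C25a}. The other indecomposables are band modules \cite{BR87}, and these are not rigid. By \cite[Theorem 2.30]{C25a}, for $i\geqslant1$ the oriented intersections of weight $i$ from $\alpha$ to $\beta$ give a basis of $\Ext^i(M_\alpha,M_\beta)$. An interior crossing gives one oriented intersection of weight zero, and one of weight one in the opposite direction. Those of weight $i\geqslant1$ at $\circ$-points correspond to the pairs of an end $g$ of $\alpha$ and an end $h$ of $\beta$ with $\phi^i(g)=h$.

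\begin{definition}
An \emph{arc system} $\Gamma$ is a set of simple zigzag arcs without interior crossings. We write $\Sigma(\Gamma)\subseteq H$ for the set of their ends. A set $\Sigma\subseteq H$ is \emph{$d$-separated} if $\phi^i(h)\notin\Sigma$ whenever $h\in\Sigma$ and $0<i<d$. We call $\Gamma$ \emph{$d$-admissible} if $\Sigma(\Gamma)$ is $d$-separated.
\end{definition}

The results just quoted give the following.

\begin{proposition}\label{prop:dict}
The map $\Gamma\mapsto M_\Gamma=\bigoplus_{\gamma\in\Gamma}M_\gamma$ is a bijection from the $d$-admissible arc systems to the basic $d$-rigid modules. Maximal systems correspond to maximal modules.
\end{proposition}

The size of an arc system is bounded in terms of the surface, so every $d$-admissible system lies in a maximal one.

\begin{remark}\label{rem:draw}
We draw arc systems so that the segments in each polygon have disjoint interiors. Along a slot $h\in H_x$, moving away from $x$, one meets first the segments cutting off $(\phi^{-1}(h),h)$, then the radial segments, and then those cutting off $(h,\phi(h))$. Hence, if all arrows of $[g,h]$ are used, the corner segments nearest to $x$ join up to a piece $[g,h]$ of a single arc.
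\end{remark}

The next lemma is the usual normal curve argument. Related constructions for gentle algebras appear in \cite{GLS20,Be25}.

\begin{lemma}\label{lem:uncross}
For any finite family of zigzag arcs, there is a family of simple, pairwise non-crossing zigzag arcs which has the same multiset of ends and uses only arrows used by the given family.
\end{lemma}
\begin{proof}
Redraw the given segments disjointly in each polygon, in the order of Remark \ref{rem:draw}. The two sides of an arc of $\Delta^*$ carry equally many endpoints. So the segments join up to disjoint simple zigzag arcs and closed curves. Discard the closed curves.
\end{proof}

\subsection{Cutting the surface}

We recall the construction of \cite[Section 2.2]{C24}. Let $\Gamma$ be a non-empty arc system. Its \emph{tiles} are the components of $\cals$ cut along $\Gamma$. The $\circ$-points on the boundary of a tile are its \emph{angles}. A side of a tile is \emph{closed} if it is a copy of an arc of $\Gamma$. Otherwise it is \emph{open} and contains one $\bullet$-point of $\cals$, called an \emph{open point}.

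Place a new $\bullet$-point, called a \emph{closed point}, on each closed side. Slide the ends of the pieces of $\Delta^*$ along this side to the new point, and identify parallel pieces. This makes each tile $F$ a coordinated-marked surface, with its own slots, fans and weights. Let $C$ and $O$ be its sets of closed and open points, and put
\[\Sigma_F=\{s_c,\bar t_c\mid c\in C\}.\]

\begin{lemma}\label{lem:cut}
The following hold.
\begin{enumerate}[\rm(1)]
\item The chains and cycles of the tiles arise from those of $\cals$ by splitting at each end of each arc of $\Gamma$, the slot of that end being doubled. In particular, the graphs of the tiles have $n+|\Gamma|$ edges in total.
\item The fan of an open point in its tile arises from its fan in $\cals$ by contracting the arrows used by $\Gamma$. If an interval $P$ contracts to $g$, then $g$ lies over $\min P$ and $\bar g$ lies over $\overline{\max P}$. The arrows at closed points lie over arrows used by $\Gamma$. The edges between open points are the arcs of $\Delta^*$ not met by $\Gamma$.
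\item Zigzag arcs of a tile are zigzag arcs of $\cals$. The arcs $\alpha\notin\Gamma$ for which $\Gamma\cup\{\alpha\}$ is an arc system are the simple zigzag arcs of the tiles other than the $\gamma_c$ with $c$ closed.
\item The system $\Gamma$ is $d$-admissible if and only if every $\Sigma_F$ is $d$-separated. In that case, for $\alpha$ in $F$ as in {\rm(3)}, the system $\Gamma\cup\{\alpha\}$ is $d$-admissible if and only if $\Sigma_F$ together with the ends of $\alpha$ is $d$-separated.
\end{enumerate}
\end{lemma}
\begin{proof}
The segments of $\Gamma$ divide each polygon of $\Delta^*$ into sectors and strips. A sector contains the $\circ$-point. A strip lies between a corner and a corner segment, or between two parallel corner segments. In the tiles the strips are collapsed, and the sectors become the polygons.

Adjacent sectors share the slot of the radial segment between them, which gives (1). Two consecutive half-edges at an open point are identified exactly when there is a strip between them. A corner of a sector lies at a closed point exactly when a segment has cut it off. This gives (2).

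A curve in a tile traverses strips as corner segments, so it is zigzag in the tile if and only if it is zigzag in $\cals$. If it is simple, then it is homotopic to an arc of $\Gamma$ exactly when it is parallel to a closed side. This gives (3); compare \cite[Lemma 2.10]{C24}. Finally, (4) follows from (1), since separation can be tested on consecutive members of a set along each chain and cycle.
\end{proof}

\section{Maximal $d$-rigid modules and their tiles}

\subsection{Saturated tiles}

Let $F$ be a tile. A zigzag arc of $F$, simple or not, is \emph{legal} if its ends together with $\Sigma_F$ form a $d$-separated set. A slot $h\notin\Sigma_F$ is \emph{free} if $\Sigma_F\cup\{h\}$ is $d$-separated. We call $F$ \emph{saturated} if $\Sigma_F$ is $d$-separated and every simple legal arc is some $\gamma_c$ with $c\in C$. By Lemma \ref{lem:cut}, an arc system is maximal $d$-admissible if and only if all its tiles are saturated.

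\begin{lemma}\label{lem:test}
Let $F$ be saturated and let $\alpha$ be legal. Then for some $c\in C$, the arc $\alpha$ has the ends $s_c,\bar t_c$ and uses all arrows of $\gamma_c$. In particular, no zigzag arc joins a free slot to a slot of $\Sigma_F$.
\end{lemma}
\begin{proof}
Lemma \ref{lem:uncross} turns $\alpha$ into a simple legal arc, which must be some $\gamma_c$.
\end{proof}

For closed points $x$ and $y$, a \emph{link} from $x$ to $y$ is an edge $\{t_x,s_y\}$. In that case $s_y$ forms a chain of weight zero. So links correspond to the angles of weight zero between two closed sides.

\begin{lemma}\label{lem:edges}
Let $F$ be saturated.
\begin{enumerate}[\rm(1)]
\item Every edge between closed points is a link.
\item Let $g<h$ lie in the fan of an open point, and let $\bar g\in H_x$ and $\bar h\in H_y$ with $x,y$ closed. Then $x=y$ and $\bar g<\bar h$.
\end{enumerate}
\end{lemma}
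\begin{proof}
(1) Let $h\in H_x$ and $\bar h\in H_y$ with $x,y$ closed. The arc $[\bar h,t_y]^{-1}[h,t_x]$ has ends $\bar t_y,\bar t_x$, so it is legal. By Lemma \ref{lem:test} and symmetry, we may assume that $s_x=\bar t_y$ and that the arc uses all arrows of $\gamma_x$. The latter forces $s_x\in\{h,\bar h\}$, so the edge is $\{t_y,s_x\}$.

(2) The arc
\begin{equation}\label{eq:Z}
[\bar g,t_x]^{-1}\,[g,h]\,[s_y,\bar h]^{-1}
\end{equation}
has ends $\bar t_x,s_y$. Take $c$ as in Lemma \ref{lem:test}, so that the unordered pairs $\{s_c,\bar t_c\}$ and $\{s_y,\bar t_x\}$ agree. If $c\notin\{x,y\}$, then $\gamma_c$ has no arrows, so $\bar t_x=s_c=t_c=\bar s_y$. Then $H_x=H_y$ is a single slot, which contradicts $g\ne h$. Thus $c\in\{x,y\}$, and comparing the pairs gives $c=x=y$. The intervals $[\bar g,t_c]$ and $[s_c,\bar h]$ contain all arrows of $\gamma_c$, so $\bar g<\bar h$.
\end{proof}

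An edge between distinct points is a link in both directions only if $F$ is a bigon with two closed sides. This cannot happen, as the arcs of $\Gamma$ are distinct. Hence, in a saturated tile, the components of the subgraph on $C$ are oriented paths or oriented cycles of links. We call them \emph{runs}.

\begin{proposition}\label{prop:internal}
A tile without open points is saturated if and only if it is of type {\rm(T1)} or {\rm(T2)}.
\end{proposition}
\begin{proof}
If the tile is saturated, its graph is a single run. The same holds for (T1) and (T2), since the angles of weight zero account for all $r-1$, respectively $r$, edges. So assume that the graph is a run $c_1,\dots,c_r$. A slot on a link can only be a first or last term. Hence every zigzag arc is some $\gamma_c$ or a simple arc $(t_{c_i})$ crossing one link, whose other end $s_{c_{i+1}}$ lies in $\Sigma_F$.

If the run is a path, then $F$ is an $r$-gon with $r\geqslant3$. Its only chain of positive weight is $(t_{c_1},\dots,t_{c_{r-1}})$. This chain has weight $r-2$ and meets $\Sigma_F$ in its two extreme slots. So $F$ is saturated if and only if $r-2\geqslant d$ and no inner slot of the chain is free, that is, $d\leqslant r-2\leqslant2d-1$.

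If the run is a cycle, then $F$ is a once-punctured $r$-gon, and $(t_{c_1},\dots,t_{c_r})$ is a cycle of weight $r$. Its slots are free if and only if $r\geqslant d$.
\end{proof}

\subsection{Layered tiles}

\begin{definition}\label{def:layered}
A tile with $O\neq\emptyset$ is \emph{layered} if the following hold.
\begin{enumerate}
\item[(L1)] The set $C$ is a disjoint union of sequences $R_o=(c_{-a},\dots,c_0,\dots,c_b)$, one for each $o\in O$, where $a,b\geqslant0$ depend on $o$. The edges between closed points are precisely one link from $c_i$ to $c_{i+1}$ for each $o$ and each $-a\leqslant i<b$.
\item[(L2)] All edges between $o$ and closed points end at the point $c_0$ of $R_o$. Their number $k=k_o$ is odd, and their slots $g_1<\dots<g_k$ in $H_o$ satisfy $\bar g_1<\dots<\bar g_k$.
\item[(L3)] The fan $H_o$ consists of three consecutive intervals
\[U_o<\{g_1,\dots,g_k\}<V_o,\]
where $U_o$ and $V_o$ may be empty. The sets $U=\bigcup_oU_o$ and $V=\bigcup_oV_o$ satisfy $\bar U=V$.
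\item[(L4)] No chain is contained in $U\cup V$.
\end{enumerate}
The \emph{defect} of a layered tile $F$ is $\delta(F)=|U|+\sum_{o}(k_o-1)$.
\end{definition}

\begin{lemma}\label{lem:orbits}
In a layered tile, the chains which do not come from links are the following, two for each $o\in O$:
\begin{align}
&(u_1,v_1,\dots,u_i,v_i,\ \ g_1,\bar g_2,g_3,\dots,g_k,\ \ t_{c_0},\dots,t_{c_{b-1}}),\label{eq:ch1}\\
&(t_{c_{-a}},\dots,t_{c_{-1}},\ \ \bar g_1,g_2,\bar g_3,\dots,\bar g_k,\ \ v'_1,u'_1,\dots,v'_j,u'_j).\label{eq:ch2}
\end{align}
Here $i,j\geqslant0$, the slots $u_l,u'_l$ lie in $U$, and the slots $v_l,v'_l$ lie in $V$. The weights are $2i+k-1+b$ and $2j+k-1+a$. The chains \eqref{eq:ch1} are those which start at open points. Every chain contains exactly one slot of $\Sigma_F$, and every cycle alternates between $U$ and $V$.
\end{lemma}
\begin{proof}
The parts outside $U\cup V$ are computed from $\phi(h)=\bar h^+$. For $u\in U$, the slot $\phi(u)$ lies in $V$ or is undefined. For $v\in V$, the slot $\phi(v)$ is defined, and it lies in $U$ or is one of the slots $g_1$.

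A chain starting at an open point begins in $U$ or with some $g_1$, so by (L4) it has the form \eqref{eq:ch1}. There are $|O|$ such chains, so they contain all the slots $g_1$. The chain starting at $c_{-a}$ therefore contains none of them and has the form \eqref{eq:ch2}. Together with the chains of the links, these exhaust the slots outside $U\cup V$. The remaining assertions follow.
\end{proof}

\begin{proposition}\label{prop:suff}
A tile of type {\rm(T3)} is saturated.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:orbits} and the bound on the weights, $\Sigma_F$ is $d$-separated and no slot is free. Let $\alpha=(h_0,\dots,h_r)$ be simple and legal. Its ends lie in $\Sigma_F$, so it avoids $U\cup V$ by Lemma \ref{lem:closed}.

Each step of $\alpha$ thus stays inside one of the sets $H_c$ or $\overline{H_c}$ with $c\in C$. A slot which lies in two of these sets is on a link, so it can only be the first or last term. After inverting $\alpha$ if necessary, all its terms therefore lie in one closed fan $H_c$.

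Suppose that $h_0\ne s_c$. Then $h_0=\bar t_z$ with $z$ closed, so $h_0$ is on a link. Hence $h_0=t_c$ and $\bar h_0=s_z=t_z$. Now $h_0$ is also the last term, and $\alpha$ is the arc $\gamma_z$. The case $h_r\neq t_c$ is symmetric.

Otherwise $\alpha$ walks in $H_c$ from $s_c$ to $t_c$. Each step goes up by one along an arrow of $\gamma_c$, or down by one along an arrow at an open point. So $\alpha$ uses all arrows of $\gamma_c$. By Remark \ref{rem:draw}, the segments nearest to $c$ form a piece $[s_c,t_c]$ of $\alpha$. The slots $s_c$ and $\bar t_c$ carry radial segments and have no corner at the end next to this piece. So the piece continues radially at both ends, and $\alpha=\gamma_c$.
\end{proof}

\begin{proposition}\label{prop:nec}
A saturated tile with an open point is of type {\rm(T3)}.
\end{proposition}
\begin{proof}
Let $O'$ be the set of open points which have a closed neighbour in the graph of $F$. It is non-empty, since the graph is connected and $C\ne\emptyset$.

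\emph{Step 1: counting the runs.} Let $o\in O'$, and take $h\in H_o$ with $\bar h\in H_c$ for a closed point $c$. The arcs
\[[s_o,h][s_c,\bar h]^{-1}\quad\text{and}\quad[\bar h,t_c]^{-1}[h,t_o]\]
join $s_o$ and $\bar t_o$ to $\Sigma_F$. By Lemma \ref{lem:test}, neither slot is free. Hence the chain starting at $o$ has weight less than $d$ and ends at a closed point $z$. No link leaves $z$, since this chain would then start at a closed point. So $z$ is the last point of a run which is a path. This defines an injection from $O'$ to the set of runs.

By Lemma \ref{lem:edges}(2), each $o\in O'$ has a unique closed neighbour. Sending $o$ to the run of this neighbour defines a second map from $O'$ to the set of runs. It is surjective, because the graph is connected. Both maps are therefore bijective.

It follows that every run is a path and is adjacent to exactly one open point, at exactly one of its points. Moreover, the chain ending at the last point of a run starts in $O'$ and has weight less than $d$. Symmetrically, the chain starting at the first point of a run ends in $O'$ and has weight less than $d$.

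\emph{Step 2: $O'=O$.} Otherwise some $o\in O\setminus O'$ is adjacent to some $o'\in O'$. By Step 1 the chains of $s_o$ and $\bar t_o$ miss $\Sigma_F$, so both slots are free. Form the arc \eqref{eq:Z} from two slots of $H_{o'}$, one leading to $o$ and one to a closed point. It joins $s_o$ or $\bar t_o$ to $\Sigma_F$, which contradicts Lemma \ref{lem:test}.

Thus every chain meets $\Sigma_F$ and has weight less than $d$. By Lemma \ref{lem:edges} we have (L1), and also (L2) apart from the parity of $k$.

\emph{Step 3: {\rm(L3)}.} Let $h\in H_o$ and $\bar h\in H_{o'}$ with $o,o'$ open. Choose any $g\in H_o$ and $g'\in H_{o'}$ which lead to closed points, say $c$ and $c'$. If $g<h$ and $g'<\bar h$, then the arc
\[[\bar g,t_c]^{-1}\,[g,h]\,[g',\bar h]^{-1}\,[\bar g',t_{c'}]\]
has ends $\bar t_c,\bar t_{c'}$. By Lemma \ref{lem:test}, $s_c=\bar t_{c'}$ or $s_{c'}=\bar t_c$, so a link joins $c$ and $c'$. This is impossible, since a run is a path with only one point adjacent to $O$. Symmetrically, we cannot have both $h<g$ and $\bar h<g'$. So $g<h$ if and only if $\bar h<g'$, for all choices of $g$ and $g'$. This is (L3).

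\emph{Step 4: the remaining conditions.} Every chain meets $\Sigma_F$, which is disjoint from $U\cup V$. This gives (L4). If $k$ were even, the chain starting at $c_{-a}$ would be
\[(t_{c_{-a}},\dots,t_{c_{-1}},\ \bar g_1,g_2,\dots,g_k,\ t_{c_0},\dots,t_{c_{b-1}}).\]
It would end at the closed point $c_b$, contrary to Step 1. So $F$ is layered.

By Lemma \ref{lem:orbits}, each cycle contains a slot $u$ of some $U_o$. The arc $[u,g_1][s_{c_0},\bar g_1]^{-1}$ joins $u$ to $s_{c_0}$. Hence $u$ is not free, and the cycle has weight less than $d$.
\end{proof}

\subsection{The classification}

Propositions \ref{prop:dict}, \ref{prop:internal}, \ref{prop:suff} and \ref{prop:nec} together prove our first main result.

\begin{theorem}\label{thm:main}
The map $\Gamma\mapsto M_\Gamma$ is a bijection from the non-empty arc systems whose tiles are all of type {\rm(T1)}, {\rm(T2)} or {\rm(T3)} to the basic maximal $d$-rigid modules.
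\end{theorem}

Let $M=M_\Gamma$ be maximal $d$-rigid, and let $\delta(M)$ be the sum of the defects of its layered tiles. Let $z_0$ and $z_1$ be the numbers of vertices and arrows of $Q$ which annihilate $M$. Summing over all open points of all tiles, Lemma \ref{lem:cut}(2) gives
\begin{equation}\label{eq:z}
z_0=\sum_o|U_o|,\qquad z_1=\sum_o\bigl(2|U_o|+k_o-1\bigr),\qquad \delta(M)=z_1-z_0 .
\end{equation}
In particular, $z_1$ is even.

We call $\Gamma$ an \emph{$s$-partial triangulation} if each tile is a polygon with at most one open side or a once-punctured internal polygon, and has at most $s$ sides. As in \cite{C25b}, the two halves of an open side are counted separately.

\begin{corollary}\label{cor:faithful}
For a maximal $d$-rigid module $M=M_\Gamma$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item $M$ is faithful;
\item no arrow annihilates $M$;
\item $\delta(M)=0$;
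\item $\Gamma$ is a $(2d+1)$-partial triangulation.
\end{enumerate}
These conditions hold if $d=2$ or if $A$ is representation-finite.
\end{corollary}
\begin{proof}
Clearly (1) implies (2), and (2) is equivalent to (3) by \eqref{eq:z}. If (2) holds, then $z_0=0$, and by Remark \ref{rem:draw} every non-zero path acts non-trivially on $M$. Distinct paths never send the same basis vector of a string module to the same basis vector. So their actions are linearly independent, which gives (1).

The graph of a layered tile of defect zero is a tree with one open point. So the tile is a polygon with $a+b+1$ closed sides and one open side. Lemma \ref{lem:orbits} gives $a,b\leqslant d-1$, so (3) implies (4). Conversely, if the graph is a tree with one open point, then $k=1$ and $U=\emptyset$. So (4) implies (3).

If $d=2$, all chains \eqref{eq:ch1} have weight at most one, so $k=1$ and $i=0$. Then no $s_o$ lies in $U$, so $U=\emptyset$.

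Finally, suppose that $\delta(F)>0$ for some tile $F$. If some $k_o\geqslant3$, there are arbitrarily long zigzag arcs $(\bar g_1,\bar g_2,\bar g_1,\dots)$. If $V\ne\emptyset$, then by (L4) no slot of $U$ is a chain by itself. So every $v\in V$ can be followed by a step, which stays in $V$. In both cases $A$ has infinitely many string modules.
\end{proof}

\begin{remark}
The number $2d+1$ is optimal for finite $d$. For the linearly oriented quiver with $2d$ vertices and radical square zero, the module $A\oplus DA$ has an internal $(2d+1)$-gon.

For $d=2$, the tiles (T1) and (T3) are the five polygons listed in \cite{C25b}. The external pentagon has $a=b=1$, which selects the largest member of each equivalence class considered there. The once-punctured monogon (T2) has to be added to that list; it occurs for $\Bbbk[x]/(x^2)$.
\end{remark}

\section{The ranks of maximal $d$-rigid modules}

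\subsection{The rank formula}

\begin{theorem}\label{thm:rank}
Let $M=M_\Gamma$ be maximal $d$-rigid, with $f$ tiles of type {\rm(T1)}. Then $\Sigma(\Gamma)$ is a maximal $d$-separated set with $m+f$ elements, and
\[|M|=n+f-\delta(M)=n+f+z_0-z_1.\]
\end{theorem}
\begin{proof}
The tiles have $n+|M|$ edges and $2|M|$ closed points in total. The number of edges minus the number of closed points is $-1$ for (T1), $0$ for (T2), and $\delta(F)$ for (T3). Summing gives $n-|M|=-f+\delta(M)$.

By Lemma \ref{lem:orbits}, every chain of $\cals$ meets $\Sigma(\Gamma)$ at distance less than $d$ from each of its extreme slots. A cycle which misses $\Sigma(\Gamma)$ lies in a tile, so it has weight less than $d$. The gaps between consecutive members of $\Sigma(\Gamma)$ are the angles of positive weight between two closed sides. There is one in each tile (T1), of weight at most $2d-1$, and there are no others. So $\Sigma(\Gamma)$ is maximal. A chain with $j$ gaps contains $j+1$ members and a cycle with $j$ gaps contains $j$, which gives $m+f$ in all.
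\end{proof}

Call $\Sigma\subseteq H$ \emph{joinable} if each of its slots is an end of a zigzag arc with both ends in $\Sigma$.

\begin{proposition}\label{prop:real}
The sets $\Sigma(\Gamma)$ of maximal $d$-admissible systems are exactly the maximal $d$-separated sets which are joinable.
\end{proposition}
\begin{proof}
One direction follows from Theorem \ref{thm:rank}. Conversely, for each slot of $\Sigma$ choose an arc as in the definition. Lemma \ref{lem:uncross} gives an arc system whose set of ends is $\Sigma$. Extend it to a maximal $d$-admissible system. The set of ends does not grow, because $\Sigma$ is maximal.
\end{proof}

\subsection{The optimal upper bound}

The extremal system below is modelled on the $\tau_d$-closure of the injectives described in \cite{C25b}.

\begin{theorem}\label{thm:upper}
The largest rank of a $d$-rigid $A$-module is
\[r_+=n+\sum_p\left\lfloor\frac{\omega(p)}{d}\right\rfloor,\]
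where $p$ runs through all $\circ$-points.
\end{theorem}
\begin{proof}
A $d$-separated set has at most $\lfloor\omega(p)/d\rfloor$ gaps at $p$. So Theorem \ref{thm:rank} gives $|M|\leqslant r_+$.

For the converse, let $\Sigma$ contain the slots at distance $0,d,2d,\dots$ from the start of each chain. In each cycle, let it contain $\lfloor\omega(p)/d\rfloor$ slots $h,\phi^d(h),\dots$. This is a maximal $d$-separated set with $m+r_+-n$ elements. It is joinable, because for $\bar h\in H_y$ the arc $[s_y,\bar h]$ has ends $s_y$ and $h$.

Take $\Gamma$ as in Proposition \ref{prop:real}. Since $\Sigma$ contains every $s_x$, all chains \eqref{eq:ch1} in its tiles have weight zero. So $k=1$ and $i=0$ throughout, and hence $U=\emptyset$. Thus $\delta(M_\Gamma)=0$ and $|M_\Gamma|=r_+$.
\end{proof}

\begin{corollary}\label{cor:interval}
Let $d<\infty$ and put
\[r_-=n+\sum_{p\in\partial\cals}\left\lfloor\frac{\omega(p)}{2d-1}\right\rfloor+\sum_{\substack{p\notin\partial\cals\\ \omega(p)\geqslant d}}\left\lceil\frac{\omega(p)}{2d-1}\right\rceil .\]
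Every faithful maximal $d$-rigid module has rank between $r_-$ and $r_+$. If $A$ is representation-finite, the ranks of the maximal $d$-rigid modules are exactly the integers in this interval.
\end{corollary}
\begin{proof}
A chain of weight $\omega$ has a maximal $d$-separated subset with $j$ gaps if and only if $jd\leqslant\omega\leqslant j(2d-1)+2(d-1)$. For a cycle of weight $\omega\geqslant d$, the condition is $jd\leqslant\omega\leqslant j(2d-1)$. So, as $\Sigma$ runs through the maximal $d$-separated sets, $n-m+|\Sigma|$ takes exactly the values $r_-,\dots,r_+$.

By Corollary \ref{cor:faithful}, Theorem \ref{thm:rank} and Proposition \ref{prop:real}, it remains to see that each such $\Sigma$ is joinable when $A$ is representation-finite. Start a zigzag arc at a slot of $\Sigma$ and prolong it as long as possible. The process stops, so the other end is a chain of weight zero. Such a slot belongs to every maximal $d$-separated set.
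\end{proof}

\begin{example}\label{ex:bondal}
In general the ranks need not form an interval. Take the fans $H_x=(g_1,g_2,g_3)$ and $H_y=(\bar g_1,\bar g_2,\bar g_3)$. This is Bondal's algebra $1\rightrightarrows2\rightrightarrows3$, see \cite{K13}. Its chains are $(g_1,\bar g_2,g_3)$ and $(\bar g_1,g_2,\bar g_3)$. The maximal $2$-separated sets are
\[\{g_2,\bar g_2\},\qquad\{g_1,\bar g_1,g_3,\bar g_3\},\qquad H_x,\qquad H_y.\]
Every zigzag arc has one end in each fan, so only the first two sets are joinable. The maximal rigid modules therefore have ranks $3$ and $5$, and never $4$.
\end{example}

\subsection{The optimal lower bound}

\begin{theorem}\label{thm:lower}
Let $d<\infty$ and $e=\lfloor(d-1)/2\rfloor$. If $A$ has finite global dimension, then every maximal $d$-rigid module $M$ satisfies
\[n\leqslant(4e+1)|M|.\]
For every $r\geqslant1$, equality holds for some such $A$ and $M$ with $|M|=r$.
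\end{theorem}
\begin{proof}
There are no cycles, so in a layered tile all slots of $U\cup V$ lie on the chains \eqref{eq:ch1} and \eqref{eq:ch2}. Hence $|U|=\sum_o(i+j)$, and
\[\delta(F)=\sum_{o\in O}\left(\frac{2i+k-1}{2}+\frac{2j+k-1}{2}\right).\]
Both numerators are even and at most $d-1$. There are $m$ open points in all, so $\delta(M)\leqslant2em$. Since $m\leqslant|\Sigma(\Gamma)|\leqslant2|M|$, Theorem \ref{thm:rank} gives $n\leqslant|M|+\delta(M)\leqslant(4e+1)|M|$.

For $d=2$, hereditary algebras give equality. For $d\geqslant3$, take the fans
\[H_x=(\bar v_{x-1,1},\dots,\bar v_{x-1,2e},\ g_x,\ v_{x,1},\dots,v_{x,2e}),\qquad x\in\mathbb Z/2r,\]
with $\bar g_x=g_{x+r}$. The algebra is connected of rank $r(4e+1)$. Its $2r$ chains
\[(\bar v_{x-1,1},v_{x-1,2},\dots,v_{x-1,2e},\ g_x,\ v_{x+r,1},\bar v_{x+r,2},\dots,\bar v_{x+r,2e})\]
contain all slots, so its global dimension is finite.

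Cutting along the $r$ arcs $(g_x)$ replaces each edge $\{g_x,g_{x+r}\}$ by two edges leading to new closed points. The result is a layered tile with $k=1$ and $a=b=0$ throughout, whose chains all have weight $2e<d$. By Theorem \ref{thm:main}, these $r$ simple modules form a maximal $d$-rigid module.
\end{proof}

\begin{example}
For $d\geqslant3$ there is no such bound in infinite global dimension. Let $q\geqslant2$ and take the two fans
\[(\bar g)\qquad\text{and}\qquad(\bar v_1,\ \bar v_q,\bar v_{q-1},\dots,\bar v_2,\ g,\ v_1,v_2,\dots,v_q).\]
The arc $(g)$ has two tiles, both layered. One has a single edge. The other has the chains $(\bar v_1,v_2,g)$ and $(\bar g,v_1,\bar v_q)$ and the cycles $(v_i,\bar v_{i-1})$ for $3\leqslant i\leqslant q$, all of weight two. So one simple module is maximal $d$-rigid for all $3\leqslant d\leqslant\infty$, while $n=q+1$ is arbitrarily large.
\end{example}

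\section{Applications to tilting completion}

\subsection{Completing faithful modules}

A module is \emph{pre-tilting} if it is self-orthogonal and has finite projective dimension. It is \emph{tilting} if, in addition, $A$ has a finite coresolution by modules in its additive closure. A summand of a tilting module is \emph{partial-tilting}.

No arc of an $\infty$-admissible system ends at a puncture. So its module has no extensions of large degree with the simple modules. Hence the pre-tilting $A$-modules are exactly the $\infty$-rigid ones. We use the known fact that a pre-tilting module of rank $n$ over a gentle algebra is tilting \cite{C24}; see also the description of silting objects in \cite{APS23}.

\begin{theorem}\label{thm:complete}
A maximal self-orthogonal $A$-module is tilting if and only if it is faithful. Every pre-tilting module annihilated by at most one arrow is partial-tilting.
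\end{theorem}
\begin{proof}
Tilting modules are faithful. For $d=\infty$ there are no tiles (T1). So a faithful maximal self-orthogonal module has rank $n$ by Theorem \ref{thm:rank}, and it is tilting.

For the second assertion, extend the module to a maximal self-orthogonal module $T$. For $T$ the number $z_1$ is at most one, and it is even by \eqref{eq:z}. So $z_1=0$, and $T$ is faithful by Corollary \ref{cor:faithful}.
\end{proof}

The hypothesis is sharp. In Example \ref{ex:bondal}, the arc $\gamma_x$ has two layered tiles, with $k=1$ and $k=3$. So $M_{\gamma_x}$ is maximal self-orthogonal and not tilting, and exactly two arrows annihilate it.

\begin{remark}
A layered tile never has defect one, since a set $U$ with a single slot would be a chain, contrary to (L4). So no maximal self-orthogonal module has rank $n-1$. This recovers the completion theorem of \cite{C24} for almost-tilting modules.
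\end{remark}

\subsection{A classification of the gentle algebras with tilting completion}

\begin{definition}\label{def:trap}
(1) A \emph{trap} is a non-empty set $V\subseteq H$ with two properties. Each fan $H_x$ consists of three consecutive intervals
\[(H_x\cap\bar V)<B_x<(H_x\cap V)\quad\text{with } B_x\neq\emptyset,\]
and no chain is contained in $V\cup\bar V$.

(2) A \emph{ladder} consists of a factorization $p_1\aaa_1p_2\cdots\aaa_{k-1}p_k$ of a maximal non-zero path, together with arrows $\bbb_1,\dots,\bbb_{k-1}$. Here $k\geqslant3$ is odd, the $\aaa_i$ are arrows, and the paths $p_i$ may be trivial. Each $\bbb_i$ has the same source and target as $p_i\aaa_ip_{i+1}$, is neither the first nor the last arrow of this path, and differs from all $\aaa_j$.
\end{definition}

Example \ref{ex:bondal} is a ladder with trivial paths $p_i$. A small trap is given by the two middle vertices of the quiver
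\[1\xrightarrow{\ \mathbf c\ }2\overset{\aaa}{\underset{\bbb}{\rightrightarrows}}3\xrightarrow{\ \mathbf e\ }4,\qquad \mathbf c\bbb=0=\aaa\mathbf e.\]

\begin{lemma}\label{lem:trap}
If $A$ has a trap, then some pre-tilting module is not partial-tilting.
\end{lemma}
\begin{proof}
Let $\Sigma$ be the set of the $m$ slots $\min B_x$. As in Lemma \ref{lem:orbits}, the first slot of a chain outside $V\cup\bar V$ belongs to $\Sigma$. So each of the $m$ chains contains exactly one slot of $\Sigma$, and the cycles contain none. Thus $\Sigma$ is a maximal $\infty$-separated set.

For $h\in\Sigma$, the slot $\bar h$ lies in some $B_y$, and $[\min B_y,\bar h]$ joins $h$ to $\Sigma$. By Proposition \ref{prop:real}, $\Sigma=\Sigma(\Gamma)$ for a maximal self-orthogonal module $M_\Gamma$. Its arcs avoid $V\cup\bar V$ by Lemma \ref{lem:closed}. So $M_\Gamma$ is not faithful. Being maximal, it is not partial-tilting.
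\end{proof}

\begin{lemma}\label{lem:ladder}
If $A$ has a ladder, then some pre-tilting module is not partial-tilting.
\end{lemma}
\begin{proof}
The paths $p_i$ divide a fan $H_x$ into intervals $P_1<\dots<P_k$. Put $g_i=\min P_i$ and $h_i=\overline{\max P_i}$. Then
\[\aaa_i=(h_i,g_{i+1}),\qquad\bbb_i=(g_i,h_{i+1}).\]
So $(g_1,h_2,g_3,\dots,g_k)$ is an initial piece of a chain, and $(h_1,g_2,h_3,\dots,h_k)$ is a final piece of a chain. The two pieces have no arrow in common. Hence these $2k$ slots are distinct, except that possibly $g_k=h_1$.

Let $\gamma$ be the arc of the string $p_1^{-1}\bbb_1p_2^{-1}\cdots\bbb_{k-1}p_k^{-1}$. It has ends $h_1,g_k$ and uses no $\aaa_i$. Redraw its segments disjointly, as in Lemma \ref{lem:uncross}, and consider the crossing nearest to $x$ on each half-edge at $x$.

By Remark \ref{rem:draw}, within each $P_i$ these crossings lie on one strand. For $i<k$, the slots $g_i$ and $h_{i+1}$ carry only segments which cut off $\bbb_i$. The outermost of these joins the strands of $P_i$ and $P_{i+1}$. On $h_1$ and $g_k$, the segment nearest to $x$ is radial. The redrawn curve is therefore $\gamma$ itself. So $\gamma$ is simple, and its crossings are exactly these nearest ones, with $x$ always on the same side.

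It follows that the tile $F$ of $\{\gamma\}$ containing $x$ has just two $\bullet$-points. They are joined by $k$ edges, which come in the same order at both ends. So $F$ is layered of defect $k-1$, and its chains are the two pieces above. Let $F'$ be the other tile and $c'$ its closed point. The chains of $F'$ are those of $\cals$, shortened by removing the two pieces except for $g_k$ and $h_1$.

Let $\Gamma$ be the arc system of the regular module over the gentle algebra of $F'$. Viewed in $\cals$, its ends occupy one slot in each chain and none in the cycles. So $\Gamma$ is $\infty$-admissible in $\cals$.

We claim that $\Gamma$ has a layered tile of defect $k-1$. If $\gamma\in\Gamma$, then $F$ is such a tile. Otherwise let $F''$ be the tile of $\Gamma$ in $F'$ which contains $c'$. By Theorem \ref{thm:upper} the regular module is maximal self-orthogonal, so $F''$ is layered of defect zero by Corollary \ref{cor:faithful}. Thus all pieces of $\Delta^*$ which leave $\gamma$ into $F''$ run in parallel to one side $c_0$. Erasing $\gamma$ merges $F$ and $F''$. In the graph of $F''$, this replaces $c'$ by $x$, and it replaces the single edge at $c'$ by $k$ edges in the same order at $x$ and at $c_0$. This proves the claim.

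That tile is saturated for $d=\infty$ by Proposition \ref{prop:suff}. So it is a tile of every maximal $\infty$-admissible system containing $\Gamma$. None of these systems gives a faithful module, so $M_\Gamma$ is not partial-tilting.
\end{proof}

\begin{theorem}\label{thm:criterion}
For a gentle algebra $A$, the following are equivalent:
\begin{enumerate}[\rm(1)]
\item every pre-tilting $A$-module is partial-tilting;
\item for all $2\leqslant d\leqslant\infty$, every maximal $d$-rigid module is given by a $(2d+1)$-partial triangulation;
\item $A$ has neither a trap nor a ladder.
\end{enumerate}
\end{theorem}
\begin{proof}
Corollary \ref{cor:faithful} and Theorem \ref{thm:complete} show that (2) implies (1). Lemmas \ref{lem:trap} and \ref{lem:ladder} show that (1) implies (3). Suppose now that (2) fails, so that $\delta(M_\Gamma)>0$ for some maximal $d$-rigid module $M_\Gamma$.

Assume first that some $V_o$ is non-empty, and let $V$ be the union of the sets $V_o$ over all tiles. By Lemma \ref{lem:cut}(2), $V\cup\bar V$ is the set of slots of the arcs of $\Delta^*$ not met by $\Gamma$. By (L3), each fan of $\cals$ has the form required in Definition \ref{def:trap}(1). Every chain of $\cals$ meets $\Sigma(\Gamma)$, so none is contained in $V\cup\bar V$. Thus $V$ is a trap.

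Otherwise some open point $o$ has the fan $(g_1,\dots,g_k)$ in its tile, with $k\geqslant3$ odd. These slots come from intervals $P_1<\dots<P_k$ of its fan in $\cals$, separated by arrows $\aaa_i$ which $\Gamma$ does not use. In the tile, $(g_i,\bar g_{i+1})$ is an arrow at the closed point $c_0$. By Lemma \ref{lem:cut}(2), it lies over an arrow $\bbb_i=(\min P_i,\overline{\max P_{i+1}})$ used by $\Gamma$. So $\bbb_i$ differs from all $\aaa_j$, and we have a ladder.
\end{proof}

\end{document}
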